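\documentclass[letterpaper, USenglish, cleveref, numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{The Price of Adaptivity in Regular Property Testing}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Regular languages}
\keywords{property testing, regular languages, adaptivity, edit distance}

\usepackage{mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{.\,.}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\Ed}{\mathsf{E}}
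\newcommand{\qc}{\mathsf{qc}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\Lalt}{L_{\mathrm{alt}}}

\begin{document}
\maketitle

\begin{abstract}
A property tester for a language reads a few letters of a word and must tell the members of the language from the words that are $\eps$-far from it. Bathie, Fijalkow and Mascle proved that every regular language has query complexity $0$, $\Theta(1/\eps)$ or $\Theta(\log(1/\eps)/\eps)$, under three restrictions: testers are non-adaptive, their error is one-sided, and the distance is the Hamming distance. We lift all three. We determine, up to a constant factor, the query complexity of every regular language for every number $k$ of rounds of queries, with one-sided or two-sided error, under the Hamming distance and under the edit distance. The first two complexities do not depend on $k$. For $k\ge2$ the third becomes $\Theta(x/(\eps\log x))$, where $x=2+\log(1/\eps)/k$. In particular, every regular language has an adaptive tester with $\cO(1/\eps)$ queries, and two-sided error never saves more than a constant factor. The edit distance leads to the same complexities as the Hamming distance, but to a different partition of the regular languages.
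\end{abstract}

\section{Introduction}

A property tester, in the sense of Goldreich, Goldwasser and Ron~\cite{GGR}, is a randomized algorithm that inspects a small part of an object and must tell whether the object has some property or is far from all objects that have it. Alon, Krivelevich, Newman and Szegedy~\cite{AKNS} brought this question to formal languages. The object is then a word of length $n$, a query reveals one letter, and the word is $\eps$-far from a language if at least $\eps n$ modifications are needed to bring it into the language. For the Hamming distance, they tested every regular language with $\cO(\log^3(1/\eps)/\eps)$ queries, and proved that $\Omega(1/\eps)$ queries are needed except in degenerate cases. For the edit distance, Bathie and Starikovskaya~\cite{BS} gave a tester with $\cO(\log(1/\eps)/\eps)$ queries, and a language on which non-adaptive testers cannot do better.

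The strongest result so far is the classification of Bathie, Fijalkow and Mascle.

\begin{fact}[From \cite{BFM}]\label{fact:bfm}
For non-adaptive testers with one-sided error under the Hamming distance, each regular language is \emph{trivial} (no query is needed on long inputs), \emph{easy} (query complexity $\Theta(1/\eps)$) or \emph{hard} (query complexity $\Theta(\log(1/\eps)/\eps)$).
\end{fact}

They characterise the three classes by the minimal blocking sequences of an automaton. Each of the three restrictions in this statement corresponds to a question left open in the full version of~\cite{BFM}.
\begin{itemize}
\item \emph{Adaptivity.} One hard language is shown there to have an adaptive tester with $\cO(1/\eps)$ queries. The adaptive complexity of regular languages in general is posed as an open problem.
\item \emph{Two-sided error.} The lower bound for hard languages uses the fact that the tester never rejects a word of the language.
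\item \emph{Edit distance.} The same classification is conjectured to hold for this distance.
\end{itemize}
We answer the three questions with a single theorem, which also gives the whole trade-off between the number of queries and the number of rounds in which they are asked.

\subsection{Related work}

Goldreich's book~\cite{Goldreich} is a general reference on property testing. Testers with a bounded number of rounds were formalised by Canonne and Gur~\cite{CG}, who showed that for each $k$ there is a property on which one more round helps dramatically. (Their $k$-adaptive testers have $k+1$ rounds.)

\subparagraph*{Testing formal languages.}
Regular languages have also been tested under the edit distance with moves~\cite{MR}, under a weighted edit distance~\cite{FMRS}, and in sliding windows~\cite{GHLS}. Beyond regular languages, recent work of Jackman, Palit and Raskhodnikova~\cite{JPR} and of Strauss~\cite{Strauss} shows that adaptivity saves a polynomial factor for Dyck languages with several types of parentheses.

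\subparagraph*{Origin of the tools.}
Cutting a far word greedily into forbidden factors, and sampling at several scales, go back to~\cite{AKNS}. Hiding violations at a random scale is the principle of the lower bounds in~\cite{BS,BFM}. From~\cite{BFM} we also take minimal blocking factors, the pumping argument behind \cref{lem:gadget}, and the plan of isolating one hard component inside a padded input. Our preorder on chains of components is, for the edit distance, essentially the covering relation used by Benedikt, Puppis and Riveros~\cite{BPR} to study bounded repairs. Grouping letters into blocks to remove periodicity is standard, see e.g.~\cite{AGS}, and our components of finite type are close to the periodic-finite-type shifts of symbolic dynamics~\cite{BCMS}. Streaming algorithms often exploit the fact that runs started at different positions fall into boundedly many groups, see e.g.~\cite{GHLS}; \cref{lem:live} is an observation of this kind. Finally, Lee and Valiant~\cite{LV} analyse adaptive coin-flipping algorithms one coin at a time, as we do in \cref{sec:properties} for a different problem.

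\subsection{Main result and overview of the paper}

A \emph{$k$-round} tester asks its queries in $k$ batches, each of which may depend on the answers to the earlier ones. Thus $k=1$ means non-adaptive, and we write $k=\infty$ for unrestricted adaptivity. Given a language, a distance and a type of error, $\qc_k(\eps)$ denotes the optimal number of queries of a $k$-round tester on long inputs (see \cref{def:tester}). With logarithms in base $2$, let
\[
K=\log(1/\eps),\qquad
\Phi_k(\eps)=\frac1\eps\left(1+\frac{K}{1+(k-1)\log(2+K/k)}\right),\qquad
\Phi_\infty(\eps)=\frac1\eps .
\]

The characterisation refers to the \emph{components} of an automaton, which are its strongly connected parts once periodicity has been removed. A component is \emph{universal} if it can read every word, and \emph{of finite type} if the words it can read are described by finitely many forbidden factors. Informally, it is \emph{essential} for a distance if the rest of the automaton does not make it redundant for that distance.

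\begin{theorem}\label{thm:main}
Let $L$ be an infinite language recognised by a trim NFA $\Aa$, and let $d$ be the Hamming distance or the edit distance. For all small enough $\eps>0$ and all $k\in\set{1,2,\ldots,\infty}$, the following holds both with one-sided and with two-sided error.
\begin{enumerate}
\item If all $d$-essential components of $\Aa$ are universal, then $\qc_k(\eps)=0$.
\item If they are all of finite type, but not all universal, then $\qc_k(\eps)=\Theta(1/\eps)$.
\item If one of them is not of finite type, then $\qc_k(\eps)=\Theta(\Phi_k(\eps))$.
\end{enumerate}
The implied constants and the threshold on $\eps$ depend on $\Aa$ only, and not on $k$.
\end{theorem}

We call $L$ \emph{$d$-trivial}, \emph{$d$-easy} or \emph{$d$-hard} in these three cases. For the Hamming distance, one-sided error and $k=1$, we recover Fact~\ref{fact:bfm}, so our classes for that distance are those of~\cite{BFM}. For $k\ge 2$ we have $\Phi_k(\eps)=\Theta(x/(\eps\log x))$ with $x=2+K/k$. This gives the following consequences.

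\begin{corollary}
For both distances and both types of error:
\begin{enumerate}
\item Adaptive testers obey a dichotomy: a regular language is trivial or has query complexity $\Theta(1/\eps)$.
\item A hard language has query complexity $\Theta(\log(1/\eps)/\eps)$ with one round, and $\Theta\big(\frac{\log(1/\eps)}{\eps\log\log(1/\eps)}\big)$ with any fixed number $k\ge2$ of rounds.
\item A hard language can be tested with $\cO(1/\eps)$ queries in $k(\eps)$ rounds if and only if $k(\eps)=\Omega(\log(1/\eps))$.
\end{enumerate}
\end{corollary}

The theorem confirms the three complexities conjectured in~\cite{BFM} for the edit distance. The conjectured equality of the classes holds for strongly connected automata but fails in general: a language that is hard for the Hamming distance can be easy, or even trivial, for the edit distance (\cref{prop:compare}).

After the preliminaries, \cref{sec:essential} defines essential components. \cref{sec:upper} presents the tester. It extends a sampled factor only while the first symbol of that factor still has an effect on the automaton. This happens rarely enough for the extensions at all scales to share one budget. \cref{sec:lower} proves the matching lower bound. We embed in every hard language the problem of checking that two rare letters alternate, and we bound how often a $k$-round algorithm can find two rare letters in the same zone of the input. \cref{sec:easy} treats trivial and easy languages, completes the proof, and compares the two distances.

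\subparagraph*{Scope of the results.}
The automaton is fixed, and we count queries only. The upper bounds $\cO(1/\eps)$ and $\cO(\Phi_k(\eps))$ hold for all input lengths and use one-sided error. The lower bounds allow two-sided error and concern long inputs whose length lies in a suitable residue class.

\section{Preliminaries}

\subparagraph*{Words and automata.}
Positions are numbered from $1$, and $w[i\dd j]$ is the factor of $w$ between positions $i$ and $j$. An \emph{occurrence} is a factor together with its interval of positions. We fix an NFA $\Aa$ over $\Sigma$ with $m$ states and initial state $q_0$, whose language $L$ is infinite. We assume that $\Aa$ is \emph{trim}: each state lies on an accepting run. We write $s\xrightarrow{w}t$ if some path from $s$ to $t$ has label $w$.

\subparagraph*{Property testing.}
The Hamming distance $\Ham$ counts the positions at which two words differ, and is infinite if their lengths differ. The edit distance $\Ed$ counts the insertions, deletions and substitutions needed to turn one word into the other. Throughout, $d\in\set{\Ham,\Ed}$. A word $u$ of length $n\geq1$ is \emph{$\eps$-far} if $d(u,L)\ge\eps n$.

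\begin{definition}\label{def:tester}
A \emph{tester} is a randomized algorithm that knows $n$ and $\eps$ and queries letters of a word $u\in\Sigma^n$. It accepts with probability at least $2/3$ if $u\in L$, and rejects with probability at least $2/3$ if $u$ is $\eps$-far. Its error is \emph{one-sided} if it always accepts the words of $L$; without this requirement we speak of \emph{two-sided} error. For a given type of error, $\qc_k(\eps)$ is the limit superior, as $n\to\infty$, of the least worst-case number of queries of a $k$-round tester.
\end{definition}

\subparagraph*{Graphs and periodicity.}
A strongly connected component (SCC) is \emph{recurrent} if it contains a cycle. Its \emph{period} is then the greatest common divisor of the lengths of its cycles.

\begin{fact}[{See \cite[Lemma 2.3]{AKNS}}]\label{fact:period}
A recurrent SCC of period $\lambda$ is partitioned into non-empty classes $S_i$, for $i\in\mathbb Z/\lambda\mathbb Z$, such that each transition inside the SCC leads from some $S_i$ to $S_{i+1}$, and any two states of the same class are joined by paths of all large enough lengths divisible by $\lambda$.
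\end{fact}

We reserve the word \emph{component} for these classes. If $C=S_i$, we set $C^+=S_{i+1}$. We write $C\sim D$ if the components $C$ and $D$ lie in the same SCC of $\Aa$.

\subparagraph*{Blocks.}
Let $p$ be the least common multiple of the lengths of the simple cycles of $\Aa$; all periods divide $p$. The elements of $\Gamma=\Sigma^p$ are called \emph{blocks}. A word $w\in\Gamma^*$ is also a word over $\Sigma$, but its length $\len w$, its positions and its factors are always understood in blocks. Let $\Aa_p$ be the automaton over $\Gamma$ with the states of $\Aa$ and a transition for each path of length $p$ in $\Aa$.

By Fact~\ref{fact:period}, the components are exactly the recurrent SCCs of $\Aa_p$. A state of a component lies on a simple cycle of $\Aa$, so it has a self-loop in $\Aa_p$. Adding such loops to a shortest path gives the following.

\begin{observation}\label{obs:link}
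If $t$ is reachable from $s$ in $\Aa_p$ and one of the two states lies in a component, then $\Aa_p$ has paths from $s$ to $t$ of all lengths at least $m$.
\end{observation}

\begin{definition}[Blocking factors]
For a component $C$, let $F(C)\subseteq\Gamma^*$ be the set of labels of the paths of $\Aa_p$ inside $C$. A word of $\Gamma^*\setminus F(C)$ is \emph{blocking} for $C$. It is a \emph{minimal blocking factor} if all its proper factors are in $F(C)$. The component is \emph{universal} if $F(C)=\Gamma^*$, and \emph{of finite type} if it has finitely many minimal blocking factors.
\end{definition}

The set $F(C)$ contains the empty word and is closed under taking factors.

\section{Essential components}\label{sec:essential}

A component that is difficult to test may be harmless, because another part of the automaton accepts nearly the same words and more. This section identifies the components for which this does not happen.

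\subsection{Comparing components}

Insertions and deletions can move a factor across block boundaries, whereas substitutions cannot. We therefore set
\[
F_\Ham(C)=F(C),\qquad F_\Ed(C)=\bigcup_{D\sim C}F(D),
\]
and write $C\le_d D$ if $F_d(C)\subseteq F_d(D)$. A word of $\Gamma^*$ is in $F_\Ed(C)$ exactly when it labels a path inside the SCC of $\Aa$ that contains $C$.

\begin{lemma}\label{lem:shift}
Let $C$ and $D$ be components.
\begin{enumerate}
\item If $F(C)\subseteq F(D)$, then $F(C^+)\subseteq F(D^+)$.
\item If $C\sim D$ and $F(C)\subseteq F(D)$, then $F(C)=F(D)$.
\item If $C\sim D$ and $C$ is universal (resp.\ of finite type), then so is $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extending or truncating a path inside an SCC shows that, for $w\in\Gamma^*$,
\begin{equation}\label{eq:shift}
w\in F(C^+)\iff xwy\in F(C)\text{ for some }x\in\Sigma,\ y\in\Sigma^{p-1}.
\end{equation}
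The first item follows. For the second, write $C=S_i$ and $D=S_{i+j}$. The first item gives $F(S_i)\subseteq F(S_{i+j})\subseteq\cdots\subseteq F(S_{i+\lambda j})=F(S_i)$.

If $C$ is universal and $D\sim C$, then $F(D)\subseteq F(C)$, so $D$ is universal by the second item. For finite type it suffices to treat $D=C^+$. Let $w$ be a minimal blocking factor of $C^+$ with $\ell\ge2$ blocks, and let $w'$ and $w''$ be $w$ without its last and its first block, respectively. By~\eqref{eq:shift}, there are $x,x''\in\Sigma$ and $y,y'\in\Sigma^{p-1}$ such that $xw'y'$ and $x''w''y$ are in $F(C)$. Again by~\eqref{eq:shift}, the word $xwy$, which has $\ell+1$ blocks, is blocking for $C$. Its first $\ell-1$ blocks form a prefix of $xw'y'$, and its last $\ell-1$ blocks form a suffix of $x''w''y$. Any minimal blocking factor of $C$ inside $xwy$ must therefore cover positions $2$ to $\ell$. If $C$ is of finite type, this bounds $\ell$.
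\end{proof}

\begin{lemma}\label{lem:signature}
Each component $C$ has a \emph{signature}, that is, a non-empty word $\sigma_C\in F(C)$ such that $\sigma_C\in F(D)$ implies $F(C)\subseteq F(D)$ for all components $D$. Moreover:
\begin{enumerate}
\item If $\sigma_C\in F_d(D)$, then $C\le_d D$.
\item If $C\le_d D$, then $F(C)\subseteq F(D')\subseteq F_d(D)$ for some $D'\sim D$.
\item If $w$ is blocking for $C$ and has $\sigma_C$ as a factor, then $w\notin F_d(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick a word in each non-empty set $F(C)\setminus F(D)$. As $C$ is a recurrent SCC of $\Aa_p$, some non-empty word of $F(C)$ has all these words as factors, and this word is a signature.

The three items are immediate for $d=\Ham$, so let $d=\Ed$. If $\sigma_C\in F_\Ed(D)$, then $F(C)\subseteq F(D')$ for some $D'\sim D$. This proves the second item, and the first follows by iterating \cref{lem:shift}(1). For the third, suppose that $w\in F(D)$ with $D\sim C$. Then $\sigma_C\in F(D)$, so $F(C)=F(D)$ by \cref{lem:shift}(2), and $w$ is not blocking for $C$.
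\end{proof}

\subsection{Chains}

A \emph{chain} is a non-empty sequence $\pi=(C_1,\ldots,C_h)$ of distinct components such that, in $\Aa_p$, the component $C_1$ is reachable from $q_0$ and each $C_{i+1}$ is reachable from $C_i$. Note that $h\le m$. For $0\le r<p$, let $Q_r$ be the set of states from which $\Aa$ can reach a final state by reading exactly $r$ letters. Let $\Pi_r$ be the set of chains whose last component can reach $Q_r$ in $\Aa_p$. This set is closed under taking non-empty subsequences.

Consider an accepting run on a word of length $pN+r$ with $N\ge m$. Some state repeats among those visited at times $0,p,\ldots,Np$. The components visited at these times thus form a chain of $\Pi_r$, which we call \emph{the chain of the run}.

Since edits can change the length of a word, the chains available for repairing a word of length $r$ modulo $p$ are those of
\[
\Pi_r^\Ham=\Pi_r,\qquad \Pi_r^\Ed=\Pi_0\cup\cdots\cup\Pi_{p-1}.
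\]
An \emph{embedding} of $\pi=(C_1,\ldots,C_h)$ into $\pi'=(C'_1,\ldots,C'_{h'})$ is a non-decreasing map $\varphi$ on indices such that $C_i\le_d C'_{\varphi(i)}$ for all $i$. We write $\pi\le_d\pi'$ if there is one. Embeddings compose, so this is a preorder. A chain is \emph{reduced} if none of its terms is $\le_d$ an adjacent term.

\begin{definition}[Essential chains and components]
A chain $\pi\in\Pi_r$ is \emph{$d$-essential at residue $r$} if it is reduced and, for all $\pi'\in\Pi^d_r$, the relation $\pi\le_d\pi'$ implies $\pi'\le_d\pi$. A chain is \emph{$d$-essential} if this holds at some residue. A component is \emph{$d$-essential} if it belongs to a $d$-essential chain.
\end{definition}

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item Every chain of $\Pi_r$ embeds into a $d$-essential chain that belongs to $\Pi_r^d$.
\item The only embedding of a reduced chain into itself is the identity.
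\end{enumerate}
\end{lemma}
\begin{proof}
The preordered set $\Pi_r^d$ is finite, so it has a maximal element above any given chain. Deleting a term that is $\le_d$ an adjacent term yields an equivalent chain of $\Pi_r^d$, so we can take this element reduced. It lies in some $\Pi_{r'}$ with $\Pi^d_{r'}=\Pi^d_r$, and is $d$-essential at residue $r'$.

Let $\varphi$ embed a reduced chain into itself. If $\varphi(i)<i$ for some $i$, the least such $i$ satisfies $i-1\le\varphi(i-1)\le\varphi(i)<i$. Then $C_i\le_d C_{i-1}$, a contradiction. The case $\varphi(i)>i$ is symmetric.
\end{proof}

\subparagraph*{Running example: alternation.}
Let $\Lalt$ be the set of words over $\set{a,b,c}$ that belong to $(bc)^*$ once the letters $a$ are erased. Its automaton has two states $s,t$, each with a loop labelled $a$, and transitions $s\xrightarrow{b}t\xrightarrow{c}s$. Here $p=2$, and the only component $\set{s,t}$ is essential for both distances. It is not of finite type, because all the words $(ca)(aa)^j(ac)$ are minimal blocking factors.

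\section{An efficient property tester with \texorpdfstring{$k$}{k} rounds}\label{sec:upper}

This section proves the general upper bound.

\begin{theorem}\label{thm:upper}
For all $k\in\set{1,2,\ldots,\infty}$ and $0<\eps\le1/2$, the language $L$ has a $k$-round tester for $d$ with one-sided error that makes $\cO(\Phi_k(\eps))$ queries.
\end{theorem}

Let $u$ be the input, of length $n=pN+r$ with $0\le r<p$. We write $w\in\Gamma^N$ for the word formed by its first $pN$ letters, and call the other $r$ letters the \emph{tail}. Reading a block costs $p$ queries.

\subsection{Sampling live factors}

For $v\in\Gamma^*$, let $R(v)$ be the set of states $t$ such that $s\xrightarrow{v}t$ for some $s$ lying in the same component as $t$. Three properties follow from the definition:
\begin{itemize}
\item $v\in F(C)$ if and only if $R(v)$ meets $C$;
\item $R(xv)\subseteq R(v)$ for every block $x$;
\item $R(v)=R(v')$ implies $R(vy)=R(v'y)$ for every $y\in\Gamma^*$.
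\end{itemize}

\begin{definition}[Live factors]
A word $xv$, with $x\in\Gamma$ and $v\in\Gamma^*$, is \emph{live} if $R(xv)\ne R(v)$. We write $\live(i)$ for the length of the longest live factor of $w$ starting at position $i$, and set $\live(i)=0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:live}
Minimal blocking factors are live, and so are non-empty prefixes of live words. Moreover, $\sum_{i=1}^N\live(i)\le mN$.
\end{lemma}
\begin{proof}
If $xv$ is a minimal blocking factor of $C$, then $R(v)$ meets $C$ and $R(xv)$ does not. The claim on prefixes follows from the third property of $R$. It shows that $\sum_i\live(i)$ is the number of occurrences of live words in $w$. For each position $j$, we have
\[
R(w[1\dd j])\subseteq R(w[2\dd j])\subseteq\cdots\subseteq R(w[j\dd j])\subseteq R(w[j+1\dd j]),
\]
where the last factor is empty. The live occurrences ending at $j$ correspond to the strict inclusions, and there are at most $m$ of those.
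\end{proof}

With unlimited adaptivity, one can pick a random position and read to the right as long as the factor is live. This costs at most $m+1$ blocks on average, and finds any minimal blocking factor that starts there. With $k$ rounds, we multiply the length of a live factor by an integer $B\ge2$ in each round, and run $G$ \emph{levels} with different initial lengths in parallel. For $g\ge0$ and $1\le t\le k$, set
\[
\rho_g=(2B^{k-1})^g,\qquad \ell_{g,t}=2\rho_gB^{t-1}.
\]
We have $\ell_{g,k}=\rho_{g+1}$. When the numbers $\ell_{g,t}$ are listed in lexicographic order of $(g,t)$, each is at least twice the previous one.

\begin{algorithm}[htbp]
\caption{Sampling live factors in $k$ rounds}\label{alg:sampler}
\begin{algorithmic}[1]
\Function{Sampler}{$w,k,B,G,\eta$}
\For{$g=0$ to $G-1$}
\State Cut $[1,N]$ into windows of $\rho_g$ consecutive positions (the last may be shorter)
\State Select each window independently with probability $\eta$
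\State $X_g\gets$ the union of the selected windows
\EndFor
\For{$t=1$ to $k$}
\State In one round, read $w[i\dd\min(N,i+\ell_{g,t}-1)]$ for all $g<G$ and $i\in X_g$
\State For all $g<G$, remove from $X_g$ every $i$ such that $\live(i)<\ell_{g,t}$
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

The last line of \cref{alg:sampler} needs no further query. Indeed, by \cref{lem:live}, $\live(i)\ge\ell_{g,t}$ holds exactly when the factor just read has length $\ell_{g,t}$ and is live. A block requested several times is queried only once.

\begin{lemma}\label{lem:sampler}
\cref{alg:sampler} reads at most $\eta N(3G+2mB)$ blocks in expectation. If $\Ss$ is a set of disjoint occurrences of live words in $w$, each of length less than $\rho_G$, then the probability that none of them is read entirely is at most $(1-\eta)^{|\Ss|}$.
\end{lemma}
\begin{proof}
In the first round, level $g$ reads position $j$ only if a selected window meets $[j-2\rho_g+1,j]$. At most three windows meet this interval, so the first round reads at most $3\eta NG$ blocks in expectation.

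In round $t+1$, a position $i$ causes at most $B\ell_{g,t}$ reads at level $g$, and does so only if its window was selected and $\ell_{g,t}\le\live(i)$. Over all $g$ and $t$, the numbers $\ell_{g,t}$ that do not exceed $\live(i)$ add up to at most $2\,\live(i)$. The expected cost of all later rounds at all levels is therefore at most $2\eta B\sum_i\live(i)\le2\eta BmN$.

Now take an occurrence in $\Ss$ with starting position $i$ and length $\ell$, and let $g<G$ be such that $\rho_g\le\ell<\rho_{g+1}$. Assign to it the window of level $g$ that contains $i$. If this window is selected, then $i$ stays in $X_g$ until the first round $t$ with $\ell_{g,t}\ge\ell$, because $\live(i)\ge\ell$. The occurrence is read entirely in that round. Two disjoint occurrences of length at least $\rho_g$ cannot start in the same window of level $g$. Hence the assigned windows are distinct, and they are selected independently.
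\end{proof}

\subsection{Blocking factors in far words}

We first bound the cost of repairing a word that follows a chain except at a few blocks.

\begin{lemma}\label{lem:repair}
Let $N\ge2m$ and $(C'_1,\ldots,C'_{h'})\in\Pi_r^d$. Suppose that $w=v_0x_1v_1\cdots x_tv_t$, where the $x_j$ are blocks and $v_j\in F_d(C'_{f(j)})$ for a non-decreasing map $f$. Then $d(u,L)\le2pm(t+2)$.
\end{lemma}
\begin{proof}
Let $d=\Ed$. Each $v_j$ labels a path in the SCC of $\Aa$ containing $C'_{f(j)}$. Delete the $x_j$ and the tail. Then insert $t+2$ words of fewer than $m$ letters, which lead from $q_0$ to the first path, from each path to the next, and from the last path to a final state. The cost is at most $(p+m)(t+2)$.

Let $d=\Ham$. Erase the first $m$ blocks of $w$, its last $m$ blocks, and the $m$ blocks starting at each $x_j$, as far as they exist. Every maximal erased interval has length at least $m$. Every maximal remaining interval is a factor of some $v_j$, so it labels a path in $C'_{f(j)}$. By \cref{obs:link}, we can fill the erased intervals so as to join these paths into one path of $\Aa_p$ from $q_0$ to $Q_r$. If everything was erased, we use a path of length $N\ge2m$ from $q_0$ to $Q_r$ through $C'_1$. Finally, we rewrite the tail to reach a final state. At most $pm(t+2)+p$ letters change.
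\end{proof}

For each $r$ and each $\pi=(C_1,\ldots,C_h)\in\Pi_r$, \cref{lem:chains} gives an embedding $\varphi$ of $\pi$ into a $d$-essential chain $(C'_1,\ldots,C'_{h'})\in\Pi^d_r$. Using \cref{lem:signature}(2), we fix components $D_{\pi,i}$ such that
\begin{equation}\label{eq:cover}
D_{\pi,i}\sim C'_{\varphi(i)}\qquad\text{and}\qquad F(C_i)\subseteq F(D_{\pi,i})\subseteq F_d(C'_{\varphi(i)}).
\end{equation}
The residue $r$ is left implicit in this notation. Let $\mu=16pm^2$ and $\Delta=\lfloor\eps n/\mu\rfloor$. We call the input \emph{long} if $n\ge\mu m/\eps$. For a long input we have $N\ge2m$, $\Delta\ge m$ and $N/\Delta\le2\mu/\eps$.

\begin{lemma}\label{lem:far}
Let $u$ be long and $\eps$-far, and let $\pi=(C_1,\ldots,C_h)\in\Pi_r$. There are sets $\Ss_{\pi,1},\ldots,\Ss_{\pi,h}$ with the following properties.
\begin{enumerate}
\item The set $\Ss_{\pi,i}$ consists of $\Delta$ disjoint occurrences in $w$ of minimal blocking factors of $D_{\pi,i}$, each of length at most $2\mu/\eps$.
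\item If $u'\in\Sigma^n$ agrees with $u$ on at least one occurrence from each $\Ss_{\pi,i}$, then $u'$ has no accepting run with chain $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=1,\ldots,h$ in turn, repeat the following $4\Delta$ times: cut from what remains of $w$ its shortest prefix that is blocking for $D_{\pi,i}$. Without its last block, such a piece belongs to $F(D_{\pi,i})$. If the process gets stuck after $t<4\Delta m$ pieces, then the remaining suffix is not blocking for the current component either. By~\eqref{eq:cover} and \cref{lem:repair}, we then have
\[
d(u,L)\le2pm(4\Delta m+1)\le10pm^2\Delta<\eps n,
\]
a contradiction. So we obtain $h$ consecutive groups of $4\Delta$ pieces.

In each group, discard the first $\Delta$ and the last $\Delta$ pieces. Fewer than $\Delta$ of the other $2\Delta$ pieces are longer than $N/\Delta$. Keep $\Delta$ pieces of length at most $N/\Delta$, and shrink each to a minimal blocking factor. This defines $\Ss_{\pi,i}$. The discarded pieces leave at least $m$ blocks before $\Ss_{\pi,1}$, between consecutive sets, and after $\Ss_{\pi,h}$.

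Suppose that $u'$ agrees with $u$ on $I_i\in\Ss_{\pi,i}$ for each $i$, and has an accepting run with chain $\pi$. The first $N$ blocks of $u'$ can be written $z_0f_1z_1\cdots f_hz_h$, where $f_i$ is the part read inside $C_i$. Each block of a $z_i$ leads to a new SCC of $\Aa_p$, so $\len{z_i}<m$. We claim that $I_i$ ends after the prefix $z_0f_1\cdots z_{i-1}f_i$. By induction and thanks to the gaps of $m$ blocks, $I_i$ starts after $z_{i-1}$. It cannot lie inside $f_i$, since it is blocking for $C_i$ by~\eqref{eq:cover}. This proves the claim. As at least $m$ blocks follow $I_h$, we get $\len{z_h}\ge m$, a contradiction.
\end{proof}

\subsection{The tester}

We keep the length of the factors sought as a parameter, for use in \cref{sec:easy}.

\begin{proposition}\label{prop:tester}
Let $\Lambda\ge1$ bound the lengths of the occurrences given by \cref{lem:far}, over all long $\eps$-far inputs. For all integers $k\ge1$ and $B\ge2$, there is a $k$-round tester with one-sided error whose number of queries is
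\[
\cO\left(\frac1\eps\left(B+\frac{\log\Lambda}{1+(k-1)\log B}\right)\right).
\]
\end{proposition}
\begin{proof}
If the input is not long, the tester reads all of it, with $\cO(1/\eps)$ queries. Otherwise, let $J\ge1$ be the sum of the lengths of all chains, let $\eta=\min(1,\ln(6J)/\Delta)$, and let $G$ be the least integer with $\rho_G>\Lambda$. The tester runs \cref{alg:sampler}, but stops and accepts before any round that would bring the number of blocks read above $6\eta N(3G+2mB)$. If it does not stop, it rejects exactly when no word of $L\cap\Sigma^n$ agrees with the answers received.

The error is clearly one-sided. The bound on the number of queries follows from $\eta N=\cO(1/\eps)$ and $G\le1+\log\Lambda/(1+(k-1)\log B)$.

Let $u$ be $\eps$-far. By \cref{lem:sampler} and Markov's inequality, the tester stops early with probability at most $1/6$. The occurrences in $\Ss_{\pi,i}$ are live, so a complete run of the sampler reads none of them entirely with probability at most $(1-\eta)^\Delta\le1/(6J)$. Hence, with probability at least $2/3$, the tester does not stop early and reads an occurrence from $\Ss_{\pi,i}$ for all $\pi\in\Pi_r$ and all $i$. Every accepting run on a word of length $n$ has its chain in $\Pi_r$, so the tester then rejects by \cref{lem:far}.
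\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
For finite $k$, let $x=2+K/k$ and apply \cref{prop:tester} with $\Lambda=2\mu/\eps$ and $B=\lceil\sqrt x\,\rceil$. Since $\log\Lambda=\cO(K)$ and $\log B\ge\frac12\log x$, the second term is $\cO(\Phi_k(\eps))$. Since $1+(k-1)\log x\le k\log x$, we also have
\[
B=\cO\left(\frac{x}{\log x}\right)=\cO\left(1+\frac{K}{k\log x}\right)=\cO(\eps\,\Phi_k(\eps)).
\]
For $k=\infty$, use the tester with $\lceil K\rceil$ rounds.
\end{proof}

\section{Lower bound for hard languages}\label{sec:lower}

We now show that this tester is optimal for every hard language and every number of rounds. In this section, testers may have two-sided error.

\begin{theorem}\label{thm:lower}
Suppose that some $d$-essential component is not of finite type. For all small enough $\eps$ and all integers $k\ge1$,
\[
\qc_k(\eps)=\Omega\left(\frac1\eps\cdot\frac{K}{1+(k-1)\log(2+K/k)}\right).
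\]
\end{theorem}

The proof has three steps. We reduce to a single component, we find a copy of the alternation language $\Lalt$ in that component, and we prove the lower bound for alternation.

\subsection{Reducing to a single component}

\begin{lemma}\label{lem:isolate}
Let $C$ be a $d$-essential component and let $s\in C$. There are a residue $r$ and a constant $\nu>0$ with the following property. For all large enough $n\equiv r\pmod p$ and all $N'\le n/(2p)$, there are words $y\in\Gamma^*$ and $z\in\Sigma^*$ such that, for all $v\in\Gamma^{N'}$, the word $yvz$ has $n$ letters and:
\begin{enumerate}
\item if $s\xrightarrow{v}s$, then $yvz\in L$;
\item if $v$ has $V$ disjoint occurrences of words outside $F_d(C)$, then $d(yvz,L)>\min(V,\nu n)-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi=(C_1,\ldots,C_h)$ be $d$-essential at residue $r$, with $C=C_i$. Choose states $s_j\in C_j$ with $s_i=s$. For each $j$, choose a word $o_j\in\Gamma^*$ that has $\sigma_{C_j}$ as a factor and labels a closed path on $s_j$. Let $P=\lceil\nu n\rceil$.

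The word $y$ labels a path that starts in $q_0$ and, for $j=1,\ldots,i$, moves to $s_j$ in $m$ blocks and reads $o_j^P$. The word $z$ labels a path that starts in $s_i$ and, for $j=i,\ldots,h$, moves to $s_j$ in $m$ blocks and reads $o_j^P$. This path then moves to $Q_r$ in $m'$ blocks and reads $r$ letters to reach a final state. We choose $m'$ so that the total length is $n$. If $\nu$ is small enough and $n$ is large, then $m'\ge m$, and all these paths exist by \cref{obs:link}. The first item follows.

For the second item, suppose that $d(yvz,u')\le\min(V,\nu n)-m$ for some $u'\in L$, and fix an accepting run on $u'$. The word $yvz$ contains $h+2$ consecutive groups of disjoint non-empty occurrences. They are occurrences of
\[
\sigma_{C_1},\ \ldots,\ \sigma_{C_i},\quad\text{words outside }F_d(C),\quad\sigma_{C_i},\ \ldots,\ \sigma_{C_h},
\]
and each group has at least $\min(V,\nu n)$ members. An edit damages at most one occurrence, so at least $m$ members of each group appear intact in $u'$, in their original order. The run changes SCC of $\Aa$ fewer than $m$ times. We can thus select in each group an intact occurrence that is read inside a single SCC, which is necessarily recurrent.

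The word $u'$ has at least $pm$ letters, so the run has a chain $\pi'=(C'_1,\ldots,C'_{h'})$, and $\pi'\in\Pi_r^d$. For each selected occurrence, consider the first time divisible by $p$ that is at least the time at which the run starts reading it. The occurrence has at least $p$ letters, so at that time the run is in a component $C'_j$ of the SCC in which the occurrence is read. The corresponding word belongs to $F_d(C'_j)$. For $d=\Ed$ this is the description of $F_\Ed$, and for $d=\Ham$ the occurrence has not moved and is still aligned with the blocks. The indices $j$ obtained in this way are non-decreasing from left to right.

By \cref{lem:signature}(1), the selected signatures define two embeddings $\varphi^-$ and $\varphi^+$ of $\pi$ into $\pi'$, which use the left and the right copy of $\sigma_{C_i}$, respectively. The index $j$ of the middle group satisfies $\varphi^-(i)\le j\le\varphi^+(i)$. As $\pi$ is $d$-essential at residue $r$, there is an embedding $\psi$ of $\pi'$ into $\pi$. By \cref{lem:chains}(2), both $\psi\circ\varphi^-$ and $\psi\circ\varphi^+$ are the identity. Hence $\psi(j)=i$, and $F_d(C'_j)\subseteq F_d(C)$. This is impossible, since the word selected in the middle group lies in the first set and not in the second.
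\end{proof}

\begin{corollary}\label{cor:reduction}
Let $C$ be $d$-essential and $s\in C$. Let $\enc$ be a morphism that maps each letter of an alphabet $\Xi$ to a word of $\Gamma^\ell$, where $\ell\ge1$. Let $\eps$ be small enough, independently of $k$, and let $\delta=4p\ell\eps$. For infinitely many $M$, there is a $k$-round algorithm that makes at most $\qc_k(\eps)$ queries to a word $v\in\Xi^M$ and, with probability at least $2/3$:
\begin{itemize}
\item accepts if $s\xrightarrow{\enc(v)}s$;
\item rejects if $v$ has at least $\delta M$ disjoint occurrences of words whose images are outside $F_d(C)$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $\eps\le\nu/2$. For all large $n\equiv r\pmod p$, some $k$-round tester makes at most $\qc_k(\eps)$ queries on words of length $n$. Let $M=\lfloor n/(2p\ell)\rfloor$, and run this tester on the word $y\,\enc(v)\,z$ given by \cref{lem:isolate}. Each query is answered with at most one query to $v$, in the same round. In the first case the word is in $L$. In the second case its distance to $L$ exceeds $\min(\delta M,\nu n)-m\ge2\eps n-\delta-m$, which is at least $\eps n$ for large $n$.
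\end{proof}

\subsection{Finding alternation in a component}

The next lemma is a variant of the pumping lemma for minimal blocking factors in~\cite{BFM}.

\begin{lemma}\label{lem:gadget}
If $C$ is not of finite type, then there are states $s,t\in C$ and non-empty words $\alpha,\beta,\gamma\in\Gamma^*$ of the same length such that
\[
s\xrightarrow{\alpha}s,\qquad t\xrightarrow{\alpha}t,\qquad s\xrightarrow{\beta}t,\qquad t\xrightarrow{\gamma}s,
\]
and $\gamma\alpha^f\gamma\notin F_d(C)$ for all $f\ge0$.
\end{lemma}
\begin{proof}
Take a minimal blocking factor $v$ of $C$ of length $h>m^22^m+1$. Inside $C$ there are a path $s_0,\ldots,s_{h-1}$ labelled $v[1\dd h-1]$ and a path $t_1,\ldots,t_h$ labelled $v[2\dd h]$. By the pigeonhole principle, there are $1\le i<j\le h-1$ such that
\[
(s_i,t_i,R(v[1\dd i]))=(s_j,t_j,R(v[1\dd j])).
\]
Let $s=s_i$ and $t=t_i$, and write $v=xyz$ with $x=v[1\dd i]$ and $y=v[i+1\dd j]$. Then
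\[
s_0\xrightarrow{x}s\xrightarrow{y}s\qquad\text{and}\qquad t\xrightarrow{y}t\xrightarrow{z}t_h.
\]
Since $R(x)=R(xy)$, we have $R(xy^fz)=R(v)$ for all $f\ge0$, so all the words $xy^fz$ are blocking for $C$.

Let $\ell$ be a large multiple of $\len y$, and let $\alpha$ be the power of $y$ of length $\ell$. By \cref{obs:link}, some word $\beta$ of length $\ell$ leads from $s$ to $t$, and some word $v'$ of length $\ell-\len{zx}$ with factor $\sigma_C$ leads from $t_h$ to $s_0$. The word $\gamma=zv'x$ has length $\ell$ and leads from $t$ to $s$. Finally, $\gamma\alpha^f\gamma$ contains both $\sigma_C$ and the blocking word $x\alpha^fz$, so \cref{lem:signature}(3) applies.
\end{proof}

Encoding $a,b,c$ by $\alpha,\beta,\gamma$ leaves us with a problem that no longer involves $\Aa$. An algorithm \emph{solves $\delta$-alternation} on $\set{a,b,c}^M$ if, with probability at least $2/3$, it accepts each word of $\Lalt$ and rejects each word that has at least $\delta M$ disjoint occurrences of words of $ca^*c$.

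\begin{proposition}\label{prop:alt}
Let $0<\delta<1/50$ and $\kappa=\ln(1/(50\delta))$. Let $k\ge1$ and $q\ge 0$ be integers. Suppose that, for infinitely many $M$, some $k$-round algorithm solves $\delta$-alternation with $q$ queries. Then, for every real $B\ge1$,
\[
q\cdot\left(\frac{1+(k-1)(1+\ln B)}{\kappa}+\frac1B\right)\ge\frac1{150\,\delta}.
\]
\end{proposition}

In the proof, $\delta$, $k$, $q$ and $B$ are fixed, and $M$ tends to infinity.

\subsection{Constructing the hard distributions}

\subparagraph*{Intuition.}
The input is divided into zones, each with its own hidden density of letters other than $a$. In a positive instance these letters alternate. In a negative instance there are a few zones in which they are all equal. In both cases, each of them taken alone is a uniformly random element of $\set{b,c}$. An algorithm must therefore find two of them in the same zone. After finding the first, it has to guess how many further queries to spend there. Large guesses are wasteful, while increasing the guess slowly takes many rounds.

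\subparagraph*{Formal construction.}
Let $\tau=50\delta$, so that $\kappa=\ln(1/\tau)$, and let $W=\lfloor\sqrt M/2\rfloor$. For large $M$ we have $M/5\le W^2$ and $(2W+1)W\le M$. The first $(2W+1)W$ positions are cut into intervals of length $W$. These are alternately \emph{buffers} and \emph{zones}, starting and ending with a buffer. For each zone $j=1,\ldots,W$, independently, we draw a \emph{bias} $\theta_j$. With probability $1/2$ it is $0$, and otherwise it has density $1/(\kappa\theta)$ on $[\tau,1]$. Given the biases, we make the following independent choices for each zone $j$:
\begin{itemize}
\item each position of the zone is \emph{marked} with probability $\theta_j$;
\item a letter $x_j$ is drawn uniformly from $\set{b,c}$;
\item the zone is \emph{flagged} with probability $\tau/\theta_j$ if $\theta_j>0$, and is not flagged if $\theta_j=0$.
\end{itemize}
We derive three distributions from these choices.
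\begin{itemize}
\item In $\Dd_0$, the marked positions of zone $j$ carry $b$ and $c$ alternately, starting with $x_j$. All other positions of the word carry $a$. Flags are ignored.
\item In $\Dd_-$, we proceed as in $\Dd_0$, except that all marked positions of a flagged zone $j$ carry $x_j$.
\item In $\Dd_+$, we start from $\Dd_0$ and pick one uniformly random \emph{spare} position in each buffer, independently of everything else. We write $b$ or $c$ at spare positions where needed to obtain a word of $\Lalt$.
\end{itemize}
The last step is always possible. The letters already alternate inside each zone, so at most one letter is missing before each zone, and at most one at the end.

\subsection{Properties of the distributions}\label{sec:properties}

\begin{lemma}\label{lem:negative}
With probability $1-o(1)$, a word drawn from $\Dd_-$ has at least $\delta M$ disjoint occurrences of words of $ca^*c$.
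\end{lemma}
\begin{proof}
If zone $j$ is flagged and $x_j=c$, let $V_j$ be half its number of marked positions, rounded down. Otherwise let $V_j=0$. The word has at least $V=\sum_jV_j$ disjoint occurrences as required, and
\[
\EE[V_j]\ge\frac12\int_\tau^1\frac12\cdot\frac\tau\theta\cdot\frac{\theta W-1}2\cdot\frac{\mathrm d\theta}{\kappa\theta}\ge\frac{\tau W-1}8 .
\]
The $V_j$ are independent and lie in $[0,W]$. So $V$ has mean at least $(\tau W^2-W)/8$ and variance at most $W^3$. By Chebyshev's inequality, $V\ge\tau W^2/10\ge\delta M$ with probability $1-o(1)$.
\end{proof}

Fix a deterministic $k$-round algorithm that makes at most $q$ queries and never repeats one. We order the queries of each round by position. Let $A_+$, $A_0$ and $A_-$ be its acceptance probabilities under the three distributions. Consider its execution \emph{under $\Dd_0$}. Let $\mathcal H_j$ be the event that it queries at least two marked positions of zone $j$, and define
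\[
Y_j=\EE\big[\theta_j^{-1}\mathbf 1_{\mathcal H_j}\big],\qquad Z_j=\EE[\text{number of queries in zone }j].
\]
The variable in the first expectation is $0$ outside $\mathcal H_j$, and in particular when $\theta_j=0$. Note that $\sum_jZ_j\le q$.

\begin{lemma}\label{lem:advantage}
We have $|A_+-A_0|\le q/W$ and $|A_0-A_-|\le\tau\sum_jY_j$.
\end{lemma}
\begin{proof}
The executions on the words of $\Dd_0$ and $\Dd_+$ built from the same choices coincide, unless the former queries a spare position. That execution is independent of the spare positions, so this has probability at most $q/W$.

For the second bound, condition on all biases, marks and flags, so that only the letters $x_j$ are random. A leaf of the decision tree prescribes the letters at a fixed set of positions. Call it \emph{safe} if this set contains at most one marked position of each flagged zone. The restriction of the input to such a set has the same law under $\Dd_0$ and $\Dd_-$. Indeed, the zones are independent, the unflagged zones are built identically, and a single marked position carries a uniform letter of $\set{b,c}$ in both cases.

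Each safe leaf is thus reached with the same probability under the two distributions, and so is the set of unsafe leaves. The acceptance probabilities differ by at most the probability of this set. Removing the conditioning, we get
\[
|A_0-A_-|\le\sum_j\PP(\mathcal H_j\text{ and zone $j$ is flagged}).
\]
Given the biases, the flags are independent of the marks and of the execution under $\Dd_0$. The $j$-th term is therefore $\tau Y_j$.
\end{proof}

The following lemma is the only place where the number of rounds matters.

\begin{lemma}\label{lem:zone}
For every zone $j$,
\[
Y_j\le Z_j\cdot\left(\frac{1+(k-1)(1+\ln B)}{\kappa}+\frac1B\right).
\]
\end{lemma}
\begin{proof}
The zones are independent and the inequality is linear, so it suffices to prove it after fixing the contents of all other zones. We drop the index $j$, and from now on we count only the queries to this zone.

Let $T$ be the number of queries made when all answers are $a$. As $\theta=0$ with probability $1/2$, we have
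\begin{equation}\label{eq:cost1}
T\le2Z.
\end{equation}
For $1\le s\le T$ and $x\in\set{b,c}$, the \emph{branch} $(s,x)$ is the execution in which the $s$-th answer is $x$ and all other answers are $a$. There are $2T$ branches. Along a branch, let $n_0$ be the number of queries made by the end of the round containing the $s$-th query. For $1\le i\le k-1$, let $n_i$ be this number $i$ rounds later, with the convention that it stays constant after the algorithm halts. These numbers depend on the branch, and $n_{k-1}$ is its total number of queries. The round containing the $s$-th query is chosen when only $a$'s have been seen in the zone, so $s\le n_0\le T$.

Along a branch, the queried positions are fixed and distinct. Given all the marks, the letter at any one marked position is uniform in $\set{b,c}$. Hence, given $\theta$, for $s\le t\le n_{k-1}$, the first $t$ answers follow the branch with probability $\frac12\theta(1-\theta)^{t-1}$. Averaged over $\theta$, this probability is
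\[
\omega(t)=\frac12\int_\tau^1\frac{\theta(1-\theta)^{t-1}}2\cdot\frac{\mathrm d\theta}{\kappa\theta}=\frac{(1-\tau)^t}{4\kappa t}.
\]
If the first $n_i$ answers follow the branch, then the next round contains $n_{i+1}-n_i$ queries. Different branches give disjoint events, and different values of $i$ give different rounds. Therefore
\begin{equation}\label{eq:cost2}
\sum_{(s,x)}\ \sum_{i=0}^{k-2}\omega(n_i)(n_{i+1}-n_i)\le Z.
\end{equation}

The event $\mathcal H$ is the disjoint union, over all branches and all $s\le t<n_{k-1}$, of the events that the first $t$ answers follow the branch and the next queried position is marked. Given $\theta$, such an event has probability $\frac12\theta^2(1-\theta)^{t-1}$. Dividing by $\theta$ and averaging, we obtain
\begin{equation}\label{eq:score}
Y=\sum_{(s,x)}\ \sum_{t=s}^{n_{k-1}-1}\omega(t).
\end{equation}
We split the terms of~\eqref{eq:score} into three kinds.
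\begin{itemize}
\item The terms with $t<n_0$ contribute at most
\[
2\sum_{s=1}^T\sum_{t=s}^T\frac1{4\kappa t}=\frac T{2\kappa}.
\]
\item Consider the terms with $n_i\le t<n_{i+1}$ and $t<Bn_i$. For one branch and one $i$, their sum is at most $\frac1{4\kappa}\sum_{n_i\le t<Bn_i}1/t\le(1+\ln B)/(4\kappa)$. Together they contribute at most $T(k-1)(1+\ln B)/(2\kappa)$.
\item The terms with $n_i\le t<n_{i+1}$ and $t\ge Bn_i$ satisfy $\omega(t)\le\omega(n_i)/B$. By~\eqref{eq:cost2}, they contribute at most $Z/B$.
\end{itemize}
Adding the three bounds and using~\eqref{eq:cost1} proves the lemma.
\end{proof}

\begin{proof}[Proof of \cref{prop:alt}]
By \cref{lem:advantage,lem:zone}, every deterministic $k$-round algorithm with $q$ queries satisfies
\[
A_+-A_-\le\frac qW+\tau q\left(\frac{1+(k-1)(1+\ln B)}{\kappa}+\frac1B\right).
\]
As in Yao's principle~\cite{Yao}, averaging over the random choices extends this to randomized algorithms. An algorithm that solves $\delta$-alternation has $A_+\ge2/3$, and $A_-\le1/3+o(1)$ by \cref{lem:negative}. It remains to let $M$ tend to infinity and recall that $\tau=50\delta$.
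\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
Apply \cref{lem:gadget} to a $d$-essential component $C$ that is not of finite type. Let $\enc$ map $a,b,c$ to $\alpha,\beta,\gamma$, and let $\ell$ be their common length. The image of a word of $\Lalt$ leads from $s$ to $s$, and the image of a word of $ca^*c$ is outside $F_d(C)$. By \cref{cor:reduction}, the hypothesis of \cref{prop:alt} holds with $\delta=4p\ell\eps$ and $q=\qc_k(\eps)$, which is finite by \cref{thm:upper}.

For small enough $\eps$, we have $\kappa\ge K/2$. Take $B=2+K/k$. Then $1+\ln B\le2\log B$ and $1/B\le k/K\le(1+(k-1)\log B)/K$. Hence \cref{prop:alt} gives
\[
\qc_k(\eps)\cdot\frac{5\,(1+(k-1)\log B)}{K}\ge\frac1{600\,p\ell\eps},
\]
which is the required bound.
\end{proof}

\section{Trivial and easy languages}\label{sec:easy}

\subsection{Completing the classification}

\begin{lemma}\label{lem:easy-upper}
If all $d$-essential components are of finite type, then $L$ has a one-round tester with one-sided error and $\cO(1/\eps)$ queries. If they are all universal, then it has such a tester that makes no query on long inputs.
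\end{lemma}
\begin{proof}
In the first case, all the components $D_{\pi,i}$ are of finite type, by~\eqref{eq:cover} and \cref{lem:shift}(3). The occurrences in \cref{lem:far} then have length bounded by a constant. We apply \cref{prop:tester} with this constant as $\Lambda$, with $k=1$ and $B=2$.

In the second case, the $D_{\pi,i}$ are universal for the same reason, so they have no blocking factor. If $\Pi_r\ne\emptyset$, then \cref{lem:far} shows that no long input of residue $r$ is $\eps$-far, and the tester accepts. If $\Pi_r=\emptyset$, then no long input of residue $r$ is in $L$, and the tester rejects.
\end{proof}

For the Hamming distance, the $\Omega(1/\eps)$ bound for non-trivial languages is due to Alon et al.~\cite{AKNS}. Our reduction gives it for both distances.

\begin{lemma}\label{lem:easy-lower}
If some $d$-essential component $C$ is not universal, then $\qc_\infty(\eps)=\Omega(1/\eps)$, even with two-sided error.
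\end{lemma}
\begin{proof}
Let $x$ be blocking for $C$, and let $\enc(b)=\sigma_Cx$. This word is outside $F_d(C)$ by \cref{lem:signature}(3). Let $s\in C$, and let $\enc(a)$ be a word of the same length obtained by repeating a self-loop of $s$ in $\Aa_p$. By \cref{cor:reduction}, for some $\delta=\Theta(\eps)$ and arbitrarily large $M$, an algorithm with $q=\qc_\infty(\eps)$ queries distinguishes $a^M$ from the words with $\lceil\delta M\rceil$ letters $b$.

Place these letters uniformly at random. For large $M$, the execution on $a^M$ queries one of their positions with probability at most $2\delta q$, and otherwise the two executions coincide. The acceptance probabilities differ by at least $1/3$, so $q\ge1/(6\delta)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The first two cases follow from \cref{lem:easy-upper,lem:easy-lower}, since $\qc_k(\eps)$ is non-increasing in $k$. In the third case, the upper bound is \cref{thm:upper}. A component that is not of finite type is not universal, so \cref{lem:easy-lower} gives the term $1/\eps$ of $\Phi_k(\eps)$ as a lower bound, up to a constant. For finite $k$, \cref{thm:lower} gives the other term. All upper bounds use one-sided error, and all lower bounds allow two-sided error.
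\end{proof}

\subsection{Hamming distance versus edit distance}

\begin{proposition}\label{prop:compare}
The language of a strongly connected NFA has the same class for both distances. On the other hand, some $\Ham$-hard languages are $\Ed$-trivial, and some are $\Ed$-easy.
\end{proposition}
\begin{proof}
If $\Aa$ is strongly connected, then the only chain consists of the component of $q_0$, and it is essential for both distances.

In the two examples below, we use the disjoint union of the natural automata for the two parts, with a fresh initial state.

Let $L_1$ be the union of $\Lalt$ and the set of words of odd length over $\set{a,b,c}$. Every word is within edit distance $1$ of $L_1$, so $L_1$ is $\Ed$-trivial. We have $p=2$, and the only chain of $\Pi_0$ consists of the component of $\Lalt$. So $L_1$ is $\Ham$-hard.

Let $\chi$ be the morphism $x\mapsto x\#$ on $\set{a,b,c}$, and let $L_2$ be the set of prefixes of the words of
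\[
\chi(\set{a,b,c}^*)\ \cup\ \#\,\chi(\Lalt).
\]
We have $p=4$. There are two chains, $(C)$ and $(D)$, and both belong to every $\Pi_r$. The set $F(C)$ consists of all words $x_1\#\cdots x_{2j}\#$ with $x_i\in\set{a,b,c}$. Its minimal blocking factors are single blocks, so $C$ is of finite type and is not universal. The set $F(D)$ consists of the words $\#x_1\cdots\#x_{2j}$ such that $x_1\cdots x_{2j}$ is a factor of a word of $\Lalt$. As in the running example, $D$ is not of finite type.

The sets $F(C)$ and $F(D)$ are incomparable, so $D$ is $\Ham$-essential and $L_2$ is $\Ham$-hard. Since $F(D)\subseteq F(C^+)$, we have $D\le_\Ed C$ by \cref{lem:shift}(1). The converse fails, because $c\#c\#\in F(C)\setminus F_\Ed(D)$. Hence $C$ is the only $\Ed$-essential component, and $L_2$ is $\Ed$-easy.
\end{proof}

\begin{remark}
The classification is effective, because the sets $F_d(C)$ and the sets of minimal blocking factors are regular languages that can be computed from $\Aa$. For the Hamming distance, deciding membership in each class is \textsf{PSPACE}-complete, even for strongly connected NFAs~\cite{BFM}. By \cref{prop:compare}, the corresponding problems for the edit distance are \textsf{PSPACE}-hard.
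\end{remark}

\section{Conclusion}

We have determined the query complexity of every regular language, up to a constant factor, for any number of rounds, both types of error, and both the Hamming and the edit distance. The logarithmic factor that separates hard from easy languages comes entirely from the lack of adaptivity, and all hard languages lose it at the same rate as rounds are added. We did not optimise the dependence of the constants on the automaton, and we have not determined the exact complexity of deciding the class of an NFA for the edit distance. The complexity of classifying deterministic automata, asked in~\cite{BFM}, also remains open.

\end{document}
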